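\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\ord{\operatorname{ord}}

\begin{document}
\title{Duality for Regular Weight Systems\\ in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We classify, in any number of variables, the pairs of regular weight systems
which are dual in the sense of K.~Saito, and those which are dual for the
orbifoldized Poincar\'e polynomial. The latter are exactly the
Berglund--H\"ubsch pairs with reduced canonical weights. The two dualities
differ only in the treatment of loops.
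\end{abstract}

\section*{Introduction}
Arnold's strange duality \cite{A} was extended by K.~Saito \cite{S} to regular
weight systems in three variables, as a symmetry of characteristic polynomials.
Takahashi \cite{T} called this symmetry M-duality and defined a second one,
P-duality, by means of Landau--Ginzburg orbifolds. He proved that the two agree
in three variables. His proof goes through Saito's list of fourteen posets and
finds an invertible polynomial in each case that survives.

One direction has since been settled in any number $n$ of variables. An
invertible polynomial and its Berglund--H\"ubsch transpose \cite{BHu} have dual
Poincar\'e polynomials \cite{BHe,K,EGT} and Saito dual monodromies
\cite{EG1,EG2}. These theorems produce dual pairs, but they do not say whether
there are others. Cordner \cite{C} excluded some candidates, and a related
rigidity problem for groups of prime order is studied in \cite{P,N}. To our
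knowledge, dual pairs have not been classified for any $n\ge4$.

We give the classification for all $n$.
\begin{itemize}
\item Every P-dual pair consists of the weight systems of an invertible
polynomial and of its transpose, and the determinant of the polynomial equals
both Coxeter numbers (Theorem \ref{main}).
\item Every M-dual pair is built from chains, loops, and one further kind of
summand which first occurs for $n=4$ (Theorem \ref{class}).
\item P-duality is equivalent to M-duality together with the requirement that
loops be transposed (Theorem \ref{main}).
\end{itemize}
We assume only regularity, which for $n\ge4$ is weaker than the existence of an
isolated singularity (see \cite{HM}). A list of posets is not available in this
generality. We replace it by a sharp lower bound for the top cyclotomic
exponent, and show that duality forces equality.

Sections 1 and 2 define the two dualities and state the classification of M-dual
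pairs. Section 3 proves the lower bound, and Section 4 derives the
classification from it. Section 5 compares the two dualities.

\section{P-Duality in $n$ Variables}
\begin{defn}
A {\it weight system} $W=(a_1,\dots,a_n;h)$ consists of positive integers with
$a_i\le h/2$ and $\gcd(a_1,\dots,a_n,h)=1$. It is {\it regular} if
$\prod_i(1-T^{h-a_i})/(1-T^{a_i})$ is a polynomial, that is, if
\begin{equation}\label{reg}
\#\{i:d\mid a_i\}\le\#\{j:d\mid h-a_j\}\qquad\text{for all }d\ge1.
\end{equation}
\end{defn}
Put $\omega_i=a_i/h$, $\epsilon=\sum a_i-h$ and $\hat c_W=\sum(1-2\omega_i)$.
Let $p_i$ be the denominator of $\omega_i$, and let $p_I$ be the least common
multiple of the $p_i$ with $i\in I$. The {\it Coxeter number} $h$ is the least
common multiple of all the $p_i$. We identify $W$ with the unordered family
$(\omega_i)$ and write $\oplus$ for the union of families. Let $W_l$ consist of
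the $n_l$ weights with $p_i\mid l$. It is regular if $W$ is, by \eqref{reg} for
the multiples of $h/\gcd(h,l)$.

With ${\bf e}[x]=\exp(2\pi\sqrt{-1}x)$, and $\{x\}$ the fractional part, set
\begin{align}
P_W(u)&=\prod_{i}u^{-1/2}\,\frac{u^{\omega_i}-u}{1-u^{\omega_i}},\\
E_W(u,v)&=\sum_{l\in\Z/h}\ \prod_{p_i\nmid l}u^{\{l\omega_i\}-1/2}\cdot
(-v^{-1/2})^{n_l}\bigl[v^{n_l/2}P_{W_l}(v)\bigr]_\Z,\label{E}
\end{align}
where $[\ ]_\Z$ keeps the terms with integer exponents. Let $G_0$ be generated
by ${\rm diag}({\bf e}[\omega_i])$. The Poincar\'e polynomials of \cite{T} are
\[
\chi(W)=(y\bar y)^{\hat c_W/2}P_W(y\bar y),\qquad
\chi(W,G_0)=(-1)^n(y\bar y)^{\hat c_W/2}E_W(\bar y/y,y\bar y).
\]
Without the normalizing monomials, the definition of \cite{T} reads as follows.
\begin{defn}
Regular weight systems $W$ and $W^*$ with $n\equiv n^*\pmod 2$ are {\it P-dual}
if $E_W(u,v)=P_{W^*}(u)$ and $E_{W^*}(u,v)=P_W(u)$.
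\end{defn}
{\it From now on, at most one weight of a system equals $1/2$.} We explain in
Section 2 why this loses nothing. The factorization of $P_W$ determines the
weights smaller than $1/2$. Hence $P_W$ and the parity of $n$ determine $W$.

A {\it chain} and a {\it loop} with exponents $b_1,\dots,b_k\ge2$ are the
polynomials
\begin{gather*}
x_1^{b_1}+x_1x_2^{b_2}+\dots+x_{k-1}x_k^{b_k}\quad(k\ge1),\\
x_kx_1^{b_1}+x_1x_2^{b_2}+\dots+x_{k-1}x_k^{b_k}\quad(k\ge2).
\end{gather*}
Their {\it determinants} are $b_1\cdots b_k$ and $b_1\cdots b_k-(-1)^k$. An
{\it invertible polynomial} $f$ is a sum of chains and loops in disjoint
variables. Its {\it transpose} $f^T$ is obtained by reversing each sequence of
exponents. The product $\det f$ of the determinants is the order of the group
$G_f$ of diagonal symmetries. So $h$ divides $\det f$, with equality if and only
if $G_f=G_0$. We use the main theorem of \cite{EGT} in the following special
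case; see also \cite{BHe,K}.
\begin{thm}[\cite{EGT}]\label{egt}
Let $W$ and $W^T$ be the weight systems of an invertible polynomial $f$ and of
$f^T$. If $\det f=h$, then $E_W(u,v)=P_{W^T}(u)$.
\end{thm}

\section{M-Duality in $n$ Variables}
Put $t_i=1/\omega_i$ and $t^I=\prod_{i\in I}t_i$. Define $e_W$ and $m_W$ by
\begin{equation}\label{em}
d\,e_W(d)=\sum_{p_I=d}(-1)^{|I|}t^I,\qquad
m_W(l)=\sum_{d\mid l}d\,e_W(d)=\prod_{p_i\mid l}(1-t_i).
\end{equation}
By \cite{MO}, the characteristic polynomial of $W$ is
$\prod_{d\mid h}(\lambda^d-1)^{(-1)^ne_W(d)}$. So the $e_W(d)$ are the
cyclotomic exponents, normalized by $e_W(1)=1$. We write $e_W=\sum e_W(d)[d]$.
The following facts are immediate.
\begin{enumerate}
\item[(a)] If $l\mid l'$, then $|m_W(l)|\le|m_W(l')|$, and $m_W(l)=m_W(l')$
only if $W_l=W_{l'}$.
\item[(b)] $e_W(2)\in\{0,-1\}$.
\item[(c)] If $W_1$ and $W_2$ have coprime Coxeter numbers, then
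$e_{W_1\oplus W_2}=e_{W_1}e_{W_2}$, where $[d_1][d_2]=[d_1d_2]$. Also
$E_{W_1\oplus W_2}=E_{W_1}E_{W_2}$.
\end{enumerate}
\begin{defn}
Regular weight systems $W$ and $W^*$ with $n\equiv n^*\pmod2$ are {\it M-dual}
if $h=h^*$ and $e_{W^*}(d)=(-1)^ne_W(h/d)$ for all $d\mid h$.
\end{defn}
This is the relation between characteristic polynomials of \cite{S,T}. The extra
rule imposed there for loops in three variables will reappear in Theorem
\ref{main}.
\begin{rem}
Adding two weights $1/2$ changes neither $P_W$ nor $e_W$. If $h$ is even, it
does not change $h$ or $E_W$ either. If $h$ is odd, it doubles both, and the new
system has no dual of either kind. Indeed its top cyclotomic exponent is $0$,
and its $E$ has even coefficients while every $P_{W^*}$ is monic. This justifies
our convention on the weight $1/2$.
\end{rem}
\begin{defn}
An {\it atom} with Coxeter number $g$ is a weight system of one of four kinds.
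Each has a {\it symbol}, which records its function $e$.
\begin{enumerate}
\item A chain of determinant $g$. Here $e=1-[b_1]+[b_1b_2]-\dots+(-1)^k[g]$, and
the symbol is $(b_1,\dots,b_k)$.
\item A loop of odd length and determinant $g$. Here $e=1-[g]$, and the symbol
is $(g)$.
\item A loop of even length and determinant $g$. Here $e=1+[g]$, and the symbol
is $(g)^+$.
\item A {\it suspended loop} $V\oplus(1/2)$, where $V$ is of the second kind and
$g$ is even. Here $e=1-[2]+[g]$, and the symbol is $(2,g/2)$.
\end{enumerate}
\end{defn}
For these values of $e$ see \cite{EG1} or \eqref{lower} below. A
{\it coprime sum} is a sum of atoms with pairwise coprime Coxeter numbers.
\begin{thm}\label{class}
Two regular weight systems are M-dual if and only if both are coprime sums and
the symbols of one are the reversed symbols of the other.
\end{thm}
For $n=3$, the coprime sums without suspended loop fall into Saito's five types.
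Suspended loops do occur. The system $(7,15,19,32;64)$ has symbol $(2,32)$, so
it is M-dual to the chain $(2,31;64)$, and hence to $(2,31,32,32;64)$.

\section{A Lower Bound for the Top Exponent}
By \eqref{reg} there is a map $\kappa$ of the index set to itself, injective on
each set of equal weights, such that
\[
\beta_i\omega_i+\omega_{\kappa(i)}=1\quad\text{with positive integers }\beta_i.
\]
Such maps are the usual tool in the classification of weighted homogeneous
singularities \cite{KS}. This section uses only $\kappa$, so it applies also to
every $\kappa$-stable subset of $W$, regular or not. Note that $\beta_i\ge2$
unless $\omega_i=1/2$ and $\kappa(i)=i$.

For a set $X$ of indices put $\mu(X)=\prod_{i\in X}(t_i-1)$ and
$\eta(X)=\mu(X)-(-1)^{|X|}$. We have $\mu(X)>1$ unless $X$ is empty or consists
of the weight $1/2$. Therefore, for $w\in X$,
\begin{equation}\label{key}
\frac{\mu(X)}{1-\omega_w}=\mu(X)+\mu(X\setminus w)\ge\eta(X)>0,
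\end{equation}
with equality if and only if $X=\{w\}$.

A {\it block} is a cycle of $\kappa$ or a single index lying on no cycle. The
blocks form a forest. Its roots are the cycles, and the parent of any other
block $\{i\}$ is the block containing $\kappa(i)$. Put
\[
b_B=\eta(B)=\prod_{i\in B}\beta_i-(-1)^{|B|}\ \text{ for a root},\qquad
b_B=\beta_i\ \text{ for any other block }\{i\}.
\]
Then $b_B\ge2$, and a block with $b_B=2$ is a single index. All weights in a
block have the same denominator $p_B$. If $A$ is the parent of $B$, then
\begin{equation}\label{div}
p_A\mid p_B\mid b_Bp_A,
\end{equation}
and $p_B\mid b_B$ for a root. A childless block is a {\it leaf}, and a
{\it $b$-leaf} if $b_B=b$. A {\it lower set} is a $\kappa$-stable set, and an
{\it upper set} is the complement of a lower set. The {\it entries} of an upper
set are its blocks with no parent in it. An upper set is {\it thin} if all its
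blocks are $2$-leaves.

Fix a lower set $K_0$. Its {\it top} blocks are those with no child in $K_0$.
For a top block $R$, let $T_R$ be the union of $R$ and its descendants. For a
lower set $K\supset K_0$, let $Y(K)$ be the sum of $(-1)^{|K|-|I|}t^I$ over the
$I\subset K$ which meet every $T_R$. Then
\begin{equation}\label{Y}
Y(K)=\mu\Bigl(K\setminus\bigcup_RT_R\Bigr)\prod_R\eta(K\cap T_R)>0.
\end{equation}

\begin{lem}\label{core}
We have $Y(K_0)\ge\prod_{B\subset K_0}b_B$. Equality holds if and only if every
block of $K_0$ other than a top block is a single index with exactly one child
in $K_0$.
\end{lem}
\begin{proof}
For a block $B=\{i\}$ which is not a root,
$\eta(B)=t_i=b_B/(1-\omega_{\kappa(i)})$. Hence $Y(K_0)/\prod b_B$ is the
product, over the blocks $B\subset K_0$ other than top blocks, of
\[
\frac{\mu(B)}{\eta(B)}\prod_i\frac1{1-\omega_{\kappa(i)}},
\]
where $i$ runs over the children of $B$ in $K_0$. Now apply \eqref{key}.
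\end{proof}

\begin{lem}\label{path}
Let $K\supset K_0$ be a lower set. Let $B_1,\dots,B_k$ be blocks outside $K$,
each the parent of the next, such that $K\cup B_1$ is a lower set. Put
$b_j=b_{B_j}$, $Y_j=Y(K\cup B_1\cup\dots\cup B_j)$ and $Y_{-1}=0$. Then
\[
Y_k\ge b_1\cdots b_{k-1}(b_k-1)\,Y_0+Y_{k-2}.
\]
For $k=1$, equality holds only if $B_1$ is a cycle of odd length, or if the
parent of $B_1$ is a top block consisting of one index and having no child
in $K$.
\end{lem}
\begin{proof}
Put $\Sigma_j=Y_j+Y_{j-1}$. If $B_1$ is a root, then
$\Sigma_1=(\mu(B_1)+1)Y_0\ge b_1Y_0$, with equality only for odd length.

Suppose that $B_j=\{i\}$ is not a root, and put $w=\kappa(i)$. In the product
\eqref{Y} for $Y_{j-1}$, let $X$ be the set which contains $w$, and let $M$ be
the product of the other factors. Adding $i$ multiplies $\mu(X)$ by $t_i-1$ and
changes the parity of $|X|$. Thus
\[
\Sigma_j=Mt_i\mu(X)=b_jM\bigl(\mu(X)+\mu(X\setminus w)\bigr).
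\]
For $j=1$, \eqref{key} gives $\Sigma_1\ge b_1Y_0$ and the statement on equality.
For $j\ge2$ we have $\Sigma_{j-1}=M(\mu(X)+\mu(X\setminus B_{j-1}))$, so
$\Sigma_j\ge b_j\Sigma_{j-1}$. Finally, $Y_k=\Sigma_k-\Sigma_{k-1}+Y_{k-2}$ for
$k\ge2$.
\end{proof}

Define
\[
c_B=\begin{cases}
b_B-1&\text{if $B$ is a leaf outside $K_0$},\\
5/2&\text{if $B$ is outside $K_0$, $b_B=2$, and $B$ has a $2$-leaf as a child},\\
b_B&\text{otherwise}.
\end{cases}
\]
\begin{lem}\label{prod}
If $U$ is an upper set disjoint from $K_0$, then
$Y(W)\ge Y(W\setminus U)\prod_{B\subset U}c_B$. In particular
$Y(W)\ge\prod_Bc_B$.
\end{lem}
\begin{proof}
For each block other than a leaf choose a child, a $2$-leaf if possible. This
cuts $U$ into paths ending in leaves. Add the paths to $W\setminus U$, parents
first, and apply Lemma \ref{path}. The value $5/2$ occurs only when a path ends
with $b_{k-1}=b_k=2$. In that case use also
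$Y_{k-2}\ge\frac12b_1\cdots b_{k-2}Y_0$. The last assertion follows with Lemma
\ref{core}.
\end{proof}

We now distribute $c_B$ over the primes $\ell$. If $b_B$ is a power of $2$, put
$c_{B,2}=c_B$ and $c_{B,\ell}=1$ for odd $\ell$. Otherwise let $c_{B,\ell}$ be
the $\ell$-part of $b_B$, multiplied by $1-1/\ell$ when $B$ is a leaf outside
$K_0$ and $\ell$ is an odd divisor of $b_B$. Then all $c_{B,\ell}\ge1$, and
\begin{equation}\label{local}
c_B\ge\prod_\ell c_{B,\ell}.
\end{equation}
For a leaf outside $K_0$, equality means that $b_B$ is a prime or a power of
$2$. Put $C=\prod_Bc_{B,2}$.

\begin{lem}\label{two}
Let $j\ge1$, and suppose that $U=\{i:2^j\mid p_i\}$ is not empty. Then
$C\ge2^{j-1}$. If $U$ meets $K_0$, or if $U$ has at least two entries and is not
thin, then $C\ge2^j$.
\end{lem}
\begin{proof}
By \eqref{div}, the product of the $b_B$ along the path from a root to an entry
of $U$ is divisible by $2^j$. On this path $c_{B,2}$ is at least the $2$-part of
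$b_B$, except that a leaf outside $K_0$ may lose a factor of at most $2$. An
entry which is not a $2$-leaf has even $b_B$, so $c_{B,2}\ge2$, and it does not
lie on the path to another entry.
\end{proof}

Let $h_o$ be the odd part of $h$, and let $h_o\mid D\mid h$. For a prime
$\ell\mid D$ consider the upper set
$S_\ell=\{i:\ord_\ell p_i\ge\ord_\ell D\}$. Its entries satisfy $\ell\mid b_B$.
The quantity we estimate is
\[
Z_W(D)=(-1)^n\sum_{D\mid d}d\,e_W(d)
=\sum_{I\text{ meets every }S_\ell}(-1)^{n-|I|}t^I.
\]
From now on $K_0$ is the {\it core} for $D$. This is the smallest lower set
containing the entry of each $S_\ell$ which has only one entry. Every $T_R$ is
then one of the $S_\ell$, and an upper set which meets $K_0$ contains some
$T_R$.

Let $\F$ be the set of odd primes $\ell\mid D$ with $S_\ell\cap K_0=\emptyset$.
Each such $S_\ell$ has at least two entries. We say that $2$ is {\it active} for
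$D$ if $D$ is even, and $S_2$ has at least two entries and contains no $S_\ell$
with $\ell$ odd. In this case $S_2\cap K_0=\emptyset$. Inclusion--exclusion gives
\begin{equation}\label{ie}
Z_W(D)=\sum_Q(-1)^{|Q|+|S_Q|}\,Y(W\setminus S_Q),\qquad
S_Q=\bigcup_{\ell\in Q}S_\ell,
\end{equation}
where $Q\subset\F\cup\{2\}$ if $2$ is active, and $Q\subset\F$ if not. Put
\[
\sigma=\prod_{\ell\in\F}\frac{(\ell-1)^2}\ell,\qquad
\Pi=\prod_{\ell\in\F}\Bigl(1+\frac1{(\ell-1)^2}\Bigr).
\]
Then $(\sigma,\Pi)=(1,1)$ for $\F=\emptyset$, and $(\sigma,\Pi)=(4/3,5/4)$ for
$\F=\{3\}$. In all other cases $\sigma\ge16/5$. We always have $\Pi<1.44$.
Indeed, the same product over all odd integers $\ell\ge3$ is
$\frac2\pi\sinh\frac\pi2<1.466$, and we may omit $\ell=9$ and $\ell=15$.

\begin{prop}\label{bound}
\begin{enumerate}
\item If $2$ is not active, then $Z_W(D)\ge h_oC\ge D$.
\item If $2$ is active, put
\[
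\rho=\frac{Y(W)}{Y(W\setminus S_2)},\quad \Phi=\prod_{B\subset S_2}c_{B,2},\quad
\Theta=1-\frac1\rho-\Bigl(1+\frac1\Phi\Bigr)(\Pi-1).
\]
If $\Theta>0$, then $Z_W(D)\ge h_oC\sigma\Theta$. If $S_2$ is not thin, then
$\Theta>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\ell\mid h$ be an odd prime. If $\ell\notin\F$, the path to an entry of
$S_\ell$ in $K_0$ gives $\prod_Bc_{B,\ell}\ge\ell^{\ord_\ell h}$. If
$\ell\in\F$, the path to one entry contributes at least
$(1-1/\ell)\ell^{\ord_\ell h}$, and a second entry contributes at least
$\ell-1$. By Lemma \ref{prod} and \eqref{local},
\begin{equation}\label{big}
Y(W)\ge h_oC\sigma.
\end{equation}
For $Q\subset\F$, the same two facts give
$Y(W\setminus S_Q)\le Y(W)\prod_{\ell\in Q}(\ell-1)^{-2}$. If $2$ is active,
removing $S_2$ as well improves this bound by the factor $1/\Phi$. So \eqref{ie}
gives $Z_W(D)\ge(2-\Pi)Y(W)$ in case 1, and $Z_W(D)\ge\Theta\,Y(W)$ in case 2.

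In case 1 we have $\sigma(2-\Pi)\ge1$, with equality only for $\F\subset\{3\}$.
If $D$ is even, then either $S_2$ meets $K_0$, or $S_2$ has at least two entries
and contains some $S_\ell$ with $\ell$ odd. In the second case it is not thin.
So $h_oC\ge D$ by Lemma \ref{two}.

In case 2, suppose that an entry of $S_2$ is not a $2$-leaf. Then $\Phi\ge2$. By
Lemma \ref{path}, a path from this entry to a leaf multiplies $Y$ by at least
$3$. Hence $\rho\ge3$ and $\Theta\ge\frac23-\frac32\cdot0.44>0$.
\end{proof}

\begin{prop}\label{equal}
Suppose that $2$ is not active. If $Z_W(D)=h_oC$ and $C$ is a power of $2$, then
every block outside $K_0$ is a leaf. If $Z_W(D)=D$, then moreover the following
hold.
\begin{enumerate}
\item $K_0$ is a coprime sum of chains and loops. Let $h_0$ be its Coxeter
number.
\item Every block outside $K_0$ is a single index and is a $2$-leaf or a
$3$-leaf. It is either {\rm isolated}, that is, fixed by $\kappa$, or attached
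to the end of a chain of $K_0$. No chain receives two such leaves.
\item Either there is no $3$-leaf outside $K_0$ and $D=h_0$, or there are
exactly two, they form $S_3$, and $D=3h_0$ with $3\nmid h_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We must have $\F\subset\{3\}$, and equality in every estimate leading to
\eqref{big}. Each $c_{B,2}$ is a power of $2$ or has an odd numerator greater
than $1$. So no $c_B$ equals $5/2$, and no leaf outside $K_0$ has
$b_B\in\{4,8,\dots\}$. By Lemma \ref{path}, a path of length at least $2$ would
now make Lemma \ref{prod} strict. Hence every block outside $K_0$ is a leaf.

Let $Z_W(D)=D$, so that $h_oC=D$. By equality in \eqref{local}, the leaves
outside $K_0$ have prime $b_B$. An odd prime $\ell\notin\F$ cannot occur, since
$K_0$ already accounts for $\prod_Bc_{B,\ell}=\ell^{\ord_\ell h}$. If $3\in\F$,
then $\prod_Bc_{B,3}=4\cdot3^{\ord_3h-1}$. So there are exactly two $3$-leaves
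outside $K_0$, and they form $S_3$. By Lemma \ref{core}, the components of $K_0$
are chains and loops. Any leaf may be added last, so the equality case of Lemma
\ref{path} gives 2.

Put $h_0=\prod_{B\subset K_0}b_B$. From $\prod c_B=D\sigma$ we get $h_0=D$ if
$\F=\emptyset$, and $h_0=D/3$ if $\F=\{3\}$. In the second case the two
$3$-leaves lie in different components. Then \eqref{div} gives
$2(\ord_3h-1)\le\ord_3h_0=\ord_3h-1$, so $3\nmid h_0$.

Finally, $K_0$ meets $S_\ell$ for every prime $\ell\mid h_0$. This is clear
unless $\ell=2$ and $S_3\subset S_2$ with $3\in\F$. But then a $3$-leaf is not
an entry of $S_2$, so its parent lies in $S_2\cap K_0$. Thus $h_0$ divides
$p_{K_0}$. The Coxeter number of each component divides its determinant, and the
product of the determinants is $h_0$. This proves 1 and 3.
\end{proof}
We call a system satisfying 1--3 an {\it extended sum}, and its indices outside
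$K_0$ the {\it extra leaves}.

\section{Classification of M-Dual Pairs}
In this section $W$ and $W^*$ are M-dual, except in the first paragraph of the
final proof. We write $e,m$ and $e^*,m^*$ for their functions. Put $s=\ord_2h$.
If $s\ge1$, put $S=\{i:2^s\mid p_i\}$.

\begin{prop}\label{ext}
One of the following holds, and in either case $W$ is an extended sum.
\begin{enumerate}
\item[$(\alpha)$] $2$ is not active for $D=h$, and $Z_W(h)=h$.
\item[$(\beta)$] $h$ is even, $2$ is not active for $D=h/2$, and
$Z_W(h/2)=h/2$. The set $S$ consists of an odd number, at least three, of
$2$-leaves.
\end{enumerate}
\end{prop}
\begin{proof}
Since $e^*(1)=1$, we have $Z_W(h)=h$. Suppose that $2$ is active for $h$. Put
$W'=W\setminus S$ and $S'=\{i:2^{s-1}\mid p_i\}$. By M-duality and (b),
\begin{equation}\label{half}
Z_W(h/2)-h=\tfrac h2\,e^*(2)\in\{0,-h/2\}.
\end{equation}

{\it Claim 1. If $2$ is active for $h/2$, then $S'\setminus S$ is not thin
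in $W'$.}

Suppose that it is thin, possibly empty. We use the core for $D=h/2$, which is
disjoint from $S'$. Take two entries $B_1,B_2$ of $S$. If $B_i$ is an entry of
$S'$, then $4\mid b_{B_i}$, and we put $L_i=\{B_i\}$. Otherwise its parent $A_i$
is an entry of $S'$ with $b_{A_i}=2$, and we put $L_i=\{A_i,B_i\}$. Let
$N_i\ge4$ be the $2$-part of the product of the $b_B$ over $L_i$. The definition
of $c_{B,2}$ gives
\[
\prod_{B\in L_i}c_{B,2}\ge\tfrac58N_i\ge\tfrac52 .
\]
Put $\gamma=\prod_{B\in L_2\setminus L_1}c_{B,2}$. Using the path from a root to
$B_1$, we obtain $C\ge\frac58\,2^s\gamma$ and $\Phi\ge\frac52\gamma$.

If $L_1$ and $L_2$ are disjoint, then $\gamma\ge5/2$. Otherwise $A_1=A_2$ is a
single index. Since $\kappa$ is injective on equal weights, we may then assume
$b_{B_2}>2$. If $4\mid b_{B_2}$, then $\gamma\ge3$. If not, then $\gamma=2$ and
$c_{B_2}\ge5$. By Lemma \ref{prod}, the triple $(C/2^s,\rho,\Phi)$ is therefore
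componentwise at least
\[
(25/16,\ 25/4,\ 25/4)\qquad\text{or}\qquad(5/4,\ 25/2,\ 5).
\]
Proposition \ref{bound} bounds $Z_W(h/2)/h$ from below as follows. For
$\F=\emptyset$ the bounds are $21/16$ and $23/20$. For $\F=\{3\}$ they are
$55/48$ and $31/30$. Otherwise $\Theta>0.3$ and $\sigma\ge3.2$, which gives
$1.2$. All these contradict \eqref{half}.

{\it Claim 2. $W'$ has Coxeter number $h/2$, and $Z_{W'}(h/2)>0$.}

No $S_\ell$ with $\ell$ odd lies in $S$, so $h_o$ divides $p_{W'}$. If $s\ge2$
and $S'=S$, then $2$ is active for $h/2$, contrary to Claim 1. Hence
$p_{W'}=h/2$. If $2$ is active for $h/2$ in $W'$, then it is so in $W$, and
$S'\setminus S$ is not thin by Claim 1. So Proposition \ref{bound} gives
$Z_{W'}(h/2)>0$, whether or not $2$ is active.

The left side of \eqref{half} equals $(-1)^{|S|}Z_{W'}(h/2)$. So $|S|$ is odd
and $Z_W(h/2)=h/2$. Subtracting the subsets $I$ which miss $S$, we get
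\begin{equation}\label{sum}
h=Z_W(h)=Z_W(h_o)+Z_{W'}(h_o).
\end{equation}
The last term is positive, so $Z_W(h_o)<h$. By Proposition \ref{bound} and Lemma
\ref{two}, $S$ is thin and $Z_W(h_o)\ge h_oC\ge h/2$.

It remains to show that $2$ is not active for $h/2$. Suppose that it is. Each
leaf in $S$ has its parent in $S'\setminus S$. So $S'\setminus S$ has at least
two entries, and it is not thin in $W'$ by Claim 1. Hence $Z_{W'}(h_o)\ge h/2$,
and \eqref{sum} forces $Z_W(h_o)=h_oC=h/2$. By Proposition \ref{equal}, every
block outside the core for $h_o$ is a leaf. But this core is also the core for
$h/2$, so it does not contain the parents of the leaves in $S$. This
contradiction proves $(\beta)$.
\end{proof}

By symmetry, $W^*$ is an extended sum as well. In an extended sum, group the
subsets $I$ in \eqref{em} by the lower set $K$ which they generate. The equality
case of Lemma \ref{core} gives
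\begin{equation}\label{lower}
d\,e(d)=\sum_{K\text{ lower},\ p_K=d}(-1)^{|K|}\prod_{B\subset K}b_B .
\end{equation}
The denominators along a chain of $K_0$ are $b_1,b_1b_2,\dots$.

\begin{lem}\label{split}
Let $b>1$ be odd. Suppose that $e^*(b)=1$, and that $e^*(d)=0$ for all other
divisors $d>1$ of $b$. Then the indices of $W$ with $p_i=b$ form a loop of
$K_0$, or a chain of length one with its extra $2$-leaf, or two isolated extra
$3$-leaves.
\end{lem}
\begin{proof}
We first prove this for $W^*$. By (a), no denominator of $W^*$ is a proper
divisor of $b$. Since $m^*(b)=1+b$, the lower set $X=W^*_b$ has positive even
size. If $X$ contains an extra $3$-leaf, then this leaf is isolated and $b=3$,
so $X$ consists of the two extra $3$-leaves. Otherwise the roots of $X$ lie in
the core, and by coprimality $X$ lies in one component. The denominators
increase strictly along a chain, so $X$ is a loop, or a chain of length one with
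its $2$-leaf.

In each case $b$ is prime to all denominators outside $X$. By (c), for $d\mid b$
we get
\[
e(d)=e^*(h/d)/e^*(h)=e^*(b/d).
\]
So $e$ satisfies the same hypothesis as $e^*$, and the first paragraph applies
to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
An atom with Coxeter number $g$ in $k$ variables has $e(g)=(-1)^k$, and
$d\mapsto e(g/d)/e(g)$ is the function of the reversed symbol. With (c), this
proves the ``if'' part. The function $e$ of a coprime sum also determines its
symbols. Indeed, the minimal elements $>1$ of its support correspond to the
atoms, and the support for one atom consists of the elements divisible by no
other such minimal element. So it remains to prove that a system $W$ with an
M-dual is a coprime sum. Recall that $e^*(d)=e(h/d)/e(h)$.

\medskip\noindent
{\bf Step 1.} {\it Case $(\beta)$ does not occur.}
If $h_0$ were even, all leaves in $S$ would be attached to the one chain of even
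determinant. So $h/2$ is odd. At most one leaf in $S$ is isolated. Take two
others, attached to chains with last exponents $b$ and $b'$.

These two chains are summands of $W\setminus S$, with Coxeter numbers prime to
the rest. Hence $e(h/2d)/e(h/2)$ equals $1,-1,-1,1$ for $d=1,b,b',bb'$, and it
vanishes for the other divisors $d$ of $bb'$. A lower set with $p_K=h/d$ arises
from one with $p_K=h/2d$ by adding a nonempty set of leaves from $S$. For the
four values of $d$, the number $r$ of available leaves is
$|S|,|S|-1,|S|-1,|S|-2$. By \eqref{lower},
\[
2\,e(h/d)=\bigl((1-2)^r-1\bigr)\,e(h/2d).
\]
As $|S|$ is odd, the hypothesis of Lemma \ref{split} holds for $bb'$. But no
denominator of $W$ equals $bb'$, since $b$ and $b'$ belong to different chains.
From now on we are in case $(\alpha)$.

\medskip\noindent
{\bf Step 2.} {\it Extra $3$-leaves.}
Suppose that there are two of them. Each top block is the only entry of some
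$S_\ell$ with $\ell\ne3$. So a lower set with $p_K\in\{h/3,h\}$ contains $K_0$,
and \eqref{lower} gives
\[
h\,e(h)=(-3-3+9)\,\tfrac h3\,e(h/3).
\]
Thus $e^*(3)=1$, and by Lemma \ref{split} both leaves are isolated. Their
weights $(1/3,1/3)$ are those of the loop $x^2y+xy^2$, an atom with Coxeter
number $3$.

\medskip\noindent
{\bf Step 3.} {\it An extra $2$-leaf on a chain.}
Let the chain have length $k$, determinant $N$ and last exponent $b$. If $N$
were even, the leaf would have denominator $2N$, which does not divide $h$. So
$N$ is odd.

Let $K$ be a lower set with $p_K=h/d$, where $d\mid b$. Each top block in
another component is the only entry of some $S_\ell$ with $\ell\nmid N$, so it
lies in $K$. Hence the part $K_2$ of $K$ in the other components has
$p_{K_2}=h/N$. Conversely, any such $K_2$ may be combined with any initial
segment of our component whose Coxeter number has odd part $N/d$. Let $x$ be the
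sum in \eqref{lower} over these $K_2$. Then
\[
h\,e(h)=(-1)^k(N-2N)\,x,\qquad \tfrac hb\,e(h/b)=(-1)^{k-1}\tfrac Nb\,x,
\]
and $e(h/d)=0$ for the other divisors $d$ of $b$. So Lemma \ref{split} applies.
It shows that $k=1$, and that the weights $1/b$ and $(b-1)/2b$ of the component
both have denominator $b$. They are the weights of the loop $x^{(b+1)/2}y+xy^2$,
an atom with Coxeter number $b$.

\medskip\noindent
{\bf Step 4.} {\it The isolated extra $2$-leaf.}
We now know that $W$ is a coprime sum of chains and loops with Coxeter number
$h$, possibly with one more weight $1/2$. Suppose that this weight is present.
Let $V$ be the atom whose Coxeter number $g$ is even. The function $\tilde e$ of
$V\oplus(1/2)$ arises from $e_V$ by replacing $[d]$ with $[d]-[2d]$ for odd $d$,
and with $-[d]$ for even $d$. By (c) we have $|\tilde e(g)|=1$ and
\[
|m^*(l)|=\Bigl|\sum_{(g/l)\mid d}\tilde e(d)\,g/d\Bigr|\qquad\text{for }l\mid g.
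\]

If $V$ is a loop of odd length, then $V\oplus(1/2)$ is a suspended loop. If $V$
is a loop of even length, then $\tilde e=1-[2]-[g]$. So $|m^*(g/2)|=g/2+1$ and
$|m^*(g)|=g/2-1$, contrary to (a).

Let $V$ be a chain with exponents $b_1,\dots,b_k$, and let $b_j$ be the first
even one. If $j=1$, then $b_1\ge4$, and $V\oplus(1/2)$ is the chain atom
$(2,b_1/2,b_2,\dots,b_k)$. If $j\ge2$, put $N_i=b_1\cdots b_i$. Then
\[
\tilde e=\sum_{0\le i<j}(-1)^i\bigl([N_i]-[2N_i]\bigr)-\sum_{i\ge j}(-1)^i[N_i].
\]
Put $b=b_{j-1}$, $L=g/2N_{j-1}$ and $M=g/N_j-g/N_{j+1}+\dots>0$. We find
\[
|m^*(bL)|=(b-1)L+M>|(b-1)L-M|=|m^*(2bL)|,
\]
again contrary to (a). Hence $W$ is a coprime sum.
\end{proof}

\section{Comparison of the Two Dualities}
The {\it loops} of a coprime sum are its loop atoms and the loop inside a
suspended loop. They are the maximal sets of two or more weights with a common
denominator. By Theorem \ref{egt}, the weights of such a loop determine the
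weights of its transpose.
\begin{thm}\label{main}
Let $W$ and $W^*$ be regular weight systems with $n\equiv n^*\pmod2$. The
following are equivalent.
\begin{enumerate}
\item $W$ and $W^*$ are P-dual.
\item $E_W(u,v)=P_{W^*}(u)$, and either $h=h^*$ or $\gcd(\epsilon,h)=1$.
\item $W$ and $W^*$ are the weight systems of an invertible polynomial $f$ and
of $f^T$, and $h=h^*=\det f$.
\item $W$ and $W^*$ are M-dual, and the loops of $W^*$ are the transposes of the
loops of $W$.
\end{enumerate}
\end{thm}
The next lemma extends the computation at the end of \cite{T} to $n$ variables;
compare the orbifold zeta functions of \cite{EG3}.
\begin{lem}\label{trace}
Suppose that $E_W(u,v)=P_{W^*}(u)$. Then for all $k\ge1$,
\begin{equation}\label{tr}
m_{W^*}(k)=(-1)^n\sum_{d\mid\gcd(h,k\epsilon)}d\,e_W(h/d).
\end{equation}
In particular $h^*$ divides $h/\gcd(\epsilon,h)$. If $\gcd(\epsilon,h)=1$, then
$W$ and $W^*$ are M-dual.
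\end{lem}
\begin{proof}
The substitution $u^\alpha\mapsto{\bf e}[k\alpha]$ sends $u^{n/2}P_W(u)$ to
$(-1)^nm_W(k)$, as one sees factor by factor. Apply this to $W_l$ and average
over $k$. The coefficients of $[v^{n_l/2}P_{W_l}(v)]_\Z$ therefore add up to
$(-1)^{n_l}\sum_{d\mid l}e_W(d)$.

Now multiply $E_W=P_{W^*}$ by $u^{n/2}$, and make the substitution in both $u$
and $v$. We obtain
\[
\sum_{l\in\Z/h}{\bf e}[kl\epsilon/h]\sum_{d\mid l}e_W(d)=(-1)^nm_{W^*}(k).
\]
Summing over $l$ gives \eqref{tr}. Its right side has period
$h/\gcd(\epsilon,h)$, so (a) shows that every denominator of $W^*$ divides this
number. If $\gcd(\epsilon,h)=1$, then \eqref{tr} says that
$e_{W^*}(d)=(-1)^ne_W(h/d)$ for $d\mid h$. In particular $e_{W^*}(h)\ne0$, so
$h^*=h$.
\end{proof}

\begin{lem}\label{nosusp}
If $W$ and $W^*$ are M-dual and $E_W=P_{W^*}$, then $W$ contains no suspended
loop.
\end{lem}
\begin{proof}
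Suppose that $W=V\oplus W_2$, where $V$ is a suspended loop with Coxeter number
$g$. Then $g>4$, so the symbol $(g/2,2)$ can only belong to a chain $V^*$. We
have $W^*=V^*\oplus W_2^*$, where $W_2$ and $W_2^*$ have a common Coxeter number
$h_2$ prime to $g$.

In the identity $E_VE_{W_2}=P_{V^*}P_{W_2^*}$, all exponents of $u$ in $E_V$ and
$P_{V^*}$ lie in $\frac1g\Z$. Keep only the terms whose exponent of $u$ lies in
$\frac1{h_2}+\frac1g\Z$. Exactly one monomial of $P_{W_2^*}$ remains, because
the eigenvalue ${\bf e}[1/h_2]$ has multiplicity $|e_{W_2^*}(h_2)|=1$. So $E_V$
divides $P_{V^*}$ up to a monomial. Hence the exponents of $u$ in $E_V$ lie in
an interval of length $\hat c_{V^*}=1-2/g<1$.

On the other hand, the terms $l=\pm1$ of \eqref{E} are $u^{\mp\hat c_V/2}$. They
are not cancelled, since $v^0$ occurs only for even $n_l$, and then with
nonnegative coefficients. Summing $2\omega_i+\omega_{i-1}\le1$ around the loop,
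whose length is at least $3$, gives $\hat c_V\ge1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$1\Rightarrow2$. By Lemma \ref{trace}, $h$ and $h^*$ divide each other.

$2\Rightarrow3$. By Lemma \ref{trace}, either alternative implies
$\gcd(\epsilon,h)=1$, so the systems are M-dual. By Theorem \ref{class} and
Lemma \ref{nosusp}, $W$ is a coprime sum of chains and loops. So it is the
weight system of an invertible polynomial $f$ with $\det f=h$. Theorem \ref{egt}
gives $P_{W^T}=E_W=P_{W^*}$. The determinants of the chains are coprime, so
$W^T$ has at most one weight $1/2$. Hence $W^*=W^T$.

$3\Rightarrow1$. Apply Theorem \ref{egt} to $f$ and to $f^T$.

$3\Rightarrow4$. Since $\det f=h=h^*$, the summands of $f$ and of $f^T$ are
atoms with coprime Coxeter numbers. Their symbols are reversed, so Theorem
\ref{class} applies.

$4\Rightarrow3$. Theorem \ref{class} matches the atoms of $W$ and $W^*$ by their
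Coxeter numbers. The transpose of a loop of determinant $g$ has denominators
dividing $g$, so it lies in the matching atom. A suspended loop is matched with
a chain, so $W$ contains none. Each loop atom is then matched with its
transpose. Each chain is matched with an atom containing no loop, hence with the
reversed chain.
\end{proof}

\begin{cor}
\begin{enumerate}
\item A regular weight system has a P-dual if and only if it is a coprime sum of
chains and loops and $\gcd(\epsilon,h)=1$. The P-dual is unique.
\item If the denominators within each of $W$ and $W^*$ are distinct, then the
two systems are P-dual if and only if they are M-dual.
\item A regular weight system with a dual of either kind is the weight system of
an isolated singularity.
\end{enumerate}
\end{cor}
\begin{proof}
For the ``if'' part of 1, Theorem \ref{egt} shows that $W^T$ satisfies condition
2 of Theorem \ref{main}. The rest is contained in Theorems \ref{class} and
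\ref{main} and Lemma \ref{trace}.
\end{proof}

\begin{rem}
The condition on loops in Theorem \ref{main} cannot be dropped. The loops
$(1,5;11)$ and $(2,3;11)$ are M-dual, but each is P-dual only to itself. With a
weight $1/2$ added they are of Saito's type III, so the choice $W^*=W$ for this
type in \cite{T} must be read as part of the definition. From $n=4$ on, a system
with an M-dual and with $\gcd(\epsilon,h)=1$ need not have a P-dual at all. An
example is $(7,15,19,32;64)$.

The second half of condition 2 is also needed. For $W=(1,3;6)$ and
$W^*=(1,1;3)$, Theorem \ref{egt} gives $E_W=P_{W^*}$, but the two are not
P-dual. We have not classified the solutions of this single identity when
$\gcd(\epsilon,h)>1$, although \eqref{tr} restricts them. For instance, for
$W=(1,1;h)$ with $h\ge3$ and $k=1$ it reads $1=h-2$. So for $h\ge4$ there is no
solution $W^*$ in any number of variables; the case $h=5$ is Conjecture 3 of
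\cite{C}.
\end{rem}

\end{document}
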